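\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\CC{\mathcal C}
\def\LL{\mathcal L}
\def\p{\partial}
\def\bar{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Determination of a spacetime from one passive measurement
of superposed waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\it
Let $u$ solve a linear wave equation $Pu=f$ on a globally hyperbolic Lorentzian
manifold of dimension at least three. The source $f$ is an unknown measure whose
atoms are dense in an unknown region $D$, and $u$ is recorded once, in an open set
$V$ where $P$ is known. We show that $u|_V$ determines the part of $D$ that is
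visible from $V$, together with its topology, its smooth and conformal structures
and all point sources in it. If the non-atomic part of $f$ is smooth, then $P$ is
determined there up to the natural gauge. The atoms must be in general position,
which holds almost surely when they are placed at random, whatever their
amplitudes. We also exclude an exact refocusing of light, and this condition is
automatic if the recording begins before the first signal arrives. Thus the
conclusion of the passive observation theorem of Kurylev, Lassas and Uhlmann holds
when the observer sees only the sum of the signals. In particular, one recording of
finite length of a wave driven by pure jump L\'evy noise determines any closed
Riemannian manifold.
}

\section{Introduction}

We study a passive inverse problem for the linear wave equation
\begin{equation*}
Pu=f\quad\text{in }M,\qquad P=\Box_g+X+Q.
\end{equation*}
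Here $(M,g)$ is a smooth, connected, time-oriented, globally hyperbolic Lorentzian
manifold of dimension $1+n$, $n\ge2$. The vector field $X$ and the function $Q$ are
smooth and may be complex. The source $f$ is a locally finite complex measure whose
support is past compact, that is, it meets the causal past $J^-(K)$ of every compact
set $K$ in a compact set. The wave $u$ is the unique solution with past compact
support. An observer knows $P$ in an open set $V\subset M$ and records $u|_V$.
The manifold, the operator and the source are otherwise unknown.

One may think of $f$ as a multitude of flashes in the universe, or of small
earthquakes. Kurylev, Lassas and Uhlmann \cite{KLU} proved that the conformal
structure of a region filled with point sources can be recovered if the wave front
of each source is given separately. A detector, however, records only the sum of the
waves. When the sources are dense in spacetime, their fronts are dense in an open
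set and cannot be read off from the singular support of $u$. We ask whether the sum
alone determines the geometry.

We write $a(q)=f(\{q\})$ and let $\A=\{q;\ a(q)\ne0\}$ be the set of atoms of $f$.
The {\it source region} $D$ is the interior of $\bar\A$, and we assume that
$\A\subset\bar D$. The measure $f-\sum_q a(q)\delta_q$ is the {\it diffuse part} of
$f$, and it is arbitrary. We call $(M,g,P,f)$ a {\it model}.

A light ray is a future directed null geodesic. A point $q$ is {\it visible} if a
non-constant light ray goes from $q$ to $V$. We denote by $W$ the open set of visible
points of $D$. A point $p\neq q$ on a light ray from $q$ is a {\it focus} of $q$
along this ray if all light rays from $q$ with nearby initial directions also pass
through $p$. A focus is a conjugate point of a very degenerate kind.

\begin{definition}
A model is admissible for $V$ if the following hold.
\begin{itemize}
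\item[(A1)] Every visible $q\in\bar D$ is joined to $V$ by a light ray segment whose
interior contains no focus of $q$ that belongs to $\bar D$.
\item[(A2)] No two atoms are conjugate along a light ray.
\item[(A3)] Let $\Psi:O\to O'$ be a conformal diffeomorphism between open subsets of
$D$. If there is $C>0$ such that $C^{-1}\le|a(\Psi(p))/a(p)|\le C$ for a set of
atoms $p$ that is dense in $O$, then $\Psi$ is the identity.
\end{itemize}
\end{definition}

Conditions (A2) and (A3) say that the atoms are in general position. They hold almost
surely for randomly placed atoms, in any spacetime and with any amplitudes
(Lemma \ref{lem:random}). Neither (A1) nor (A3) can be dropped from the following
theorem, see Examples \ref{ex:torus} and \ref{ex:sphere}.

\begin{theorem}\label{thm:main}
Let $(M_j,g_j,P_j,f_j)$, $j=1,2$, be two models with a common open subset $V$, on
which the operators $P_j$ and the time orientations agree. Suppose that both models
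are admissible for $V$ and that
\begin{equation*}
u_1=u_2\quad\text{in }V.
\end{equation*}
Then there are a diffeomorphism $\Phi:W_1\to W_2$ and smooth functions
$\Omega:W_1\to(0,\infty)$ and $\beta:W_1\to\C\setminus\{0\}$, with $\Phi={\rm Id}$ and
$\Omega=\beta=1$ on $W_1\cap V$, such that the following hold in $W_1$.
\begin{itemize}
\item[(i)] $\Phi^*g_2=\Omega g_1$, and $\Phi$ preserves the time orientation.
\item[(ii)] $a_2\circ\Phi=\beta\,\Omega^{(n-1)/2}a_1$.
\item[(iii)] The operator $P_1-\Omega\beta^{-1}(\Phi^*P_2)\beta$ has order zero.
It vanishes if the diffuse parts of $f_1$ and $f_2$ have smooth densities.
\end{itemize}
\end{theorem}

The gauge cannot be avoided. If $\Omega=\beta=1$ on $V$, then replacing $(g,P,f)$ by
$(\Omega g,\Omega^{-1}\beta P\beta^{-1},\beta\Omega^{(n-1)/2}f)$ replaces $u$ by
$\beta u$ and leaves the data unchanged. The set $W$ includes the points that are seen
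only through caustics. No assumption is made on the region that the light crosses
between $D$ and $V$, apart from (A1) and (A2).

The proof goes as follows. Testing $u$ against a wave packet of high frequency gives
a weighted integral of $f$ over one light ray. The weight is unknown, but it is
continuous and does not vanish. Since the amplitudes are locally summable, only
finitely many atoms of the second model are strong enough to imitate a given front
of the first, and a connectedness argument shows that a single one does. It remains
to decide which fronts belong to the same event, since an event can be seen along
several rays. A wrong grouping of a dense family of fronts would produce a conformal
map forbidden by (A3).

\begin{corollary}\label{cor:main}
Assume the hypotheses of Theorem \ref{thm:main} except (A1). Then its conclusion
holds in each of the following cases.
\begin{itemize}
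\item[(i)] There is a future directed timelike path $\mu:[0,1]\to V$ such that
$\bar D_j\subset I^-(\mu(1))\setminus J^-(\mu(0))$ in $M_j$. In this case $W_j=D_j$.
\item[(ii)] The set $V$ is arbitrary, and each $(M_j,g_j)$ either has no null conjugate
points or is real analytic with a non-compact Cauchy surface.
\item[(iii)] $M_j=\R\times N_j$ and $g_j=-dt^2+h_j$, where $(N_j,h_j)$ are closed
Riemannian manifolds with a common open set $U\ne\emptyset$. Moreover,
$V=(0,T)\times U$ and $D_j=(t_0,t_1)\times N_j$, where $0\le t_0<t_1\le\infty$ and
$T>t_0+\diam(N_j)$. In this case $(N_1,h_1)$ and $(N_2,h_2)$ are isometric.
\end{itemize}
\end{corollary}

Case (i) is the geometric setting of \cite[Thm.\ 1.2]{KLU}. There the data are the
family of the earliest light observation sets, one for each source point, and the
conclusion is the conformal class. Families of the same kind are used on manifolds
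with boundary in \cite{HU,Lar}, and in the reconstruction of a spacetime from its
skies, which goes back to Low, see \cite{BIL}. In the time independent case, Lassas
and Saksala \cite{LS} use the supports of the individual waves. The recent work of
Ilmavirta, Saksala, Tarikere and Uhlmann \cite{ISTU} uses an unlabelled collection of
individual waves. In all these results the signals of different sources are
separated from the start.

The closest result for mixed signals is due to de Hoop, Ilmavirta, Lassas and Saksala
\cite{dHILS}. They recover a simple Riemannian manifold, under a curvature bound,
from the union of the arrival time graphs on the whole boundary. Their sources are
discrete in spacetime, so exact recovery takes infinite time. Helin, Lassas, Oksanen
and Saksala \cite{HLOS} recover a non-trapping metric on $\R^n$, Euclidean outside a
compact set, from one wave driven by Gaussian white noise. They also need infinite
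time, and the noise must be active at the receivers. For the recovery of time
independent coefficients together with unknown initial data, see \cite{FK,KL}. To our
knowledge, Theorem \ref{thm:main} is the first result in which one passive measurement
of a linear wave determines a general time dependent geometry. It is a uniqueness
result, and we make no claim on stability.

Helin, Lassas and Oksanen \cite{HLO} found the scattering relation of a Riemannian
metric from one known source, a sum of point sources on a dense subset of the
boundary with prescribed rapidly decreasing weights. We use their observation that
a high frequency wave concentrated on one ray picks out of a summable family just the
point sources on that ray. Lemma \ref{lem:ray} is a version of it for measures in
spacetime. The identification of multiple images through repeated patterns of sources
is known, for homogeneous universes, as cosmic crystallography \cite{LLL}.

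\section{Light cones and admissible sources}

Let $\LL$ be the bundle of future null directions over $V$. For $\ell\in\LL$ let
$x(\ell)\in V$ be its base point. Let $\gamma(\ell)\subset M$ be the past inextendible
light ray that ends at $x(\ell)$ with direction $\ell$, the end point excluded. We set
\begin{equation*}
\CC=\{(q,\ell)\in M\times\LL;\ q\in\gamma(\ell)\},\qquad
\Lambda(q)=\{\ell\in\LL;\ q\in\gamma(\ell)\}.
\end{equation*}
Thus $q$ is visible if and only if $\Lambda(q)\ne\emptyset$. We use the following
standard consequences of global hyperbolicity, see \cite[Ch.\ 10 and 14]{ON}.
\begin{itemize}
\item[(G1)] $\CC$ is a closed embedded submanifold of $\{(q,\ell);\ q\ne x(\ell)\}$.
The exponential map identifies it with an open set of future null vectors
$v\in T_qM$, $q\in M$. Hence the projection $\CC\to M$ is a submersion, and its fibres
$\Lambda(q)$ have dimension $n$.
\item[(G2)] Let $p\ne q$. If $\Lambda(p)$ and $\Lambda(q)$ have the same tangent space
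at a common point $\ell$, then $p$ and $q$ are conjugate along $\gamma(\ell)$. If they
coincide near $\ell$, then the later of $p$ and $q$ is a focus of the earlier.
\item[(G3)] Every point has arbitrarily small open neighbourhoods that are causally
convex and in which two distinct points lie on at most one light ray. We call such
sets {\it small}.
\end{itemize}

\begin{lemma}\label{lem:first}
Suppose that $q\in V$, or that there is a future directed timelike path
$\mu:[0,1]\to V$ with $\mu(0)\notin J^+(q)$ and $\mu(1)\in J^+(q)$. Then $q$ is joined
to $V$ by a light ray segment with no focus of $q$ in its interior.
\end{lemma}
\begin{proof}
If $q\in V$, take a short segment in a small subset of $V$. Otherwise let $x$ be the
first point of $\mu$ in the closed set $J^+(q)$. Then $x\ne q$ and $x\notin I^+(q)$.
By \cite[Thm.\ 10.51]{ON}, the points $q$ and $x$ are joined by a light ray with no
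point conjugate to $q$ before $x$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $q_1,q_2,\dots$ be independent random points of $M$ with absolutely continuous
laws. Almost surely, every model on $(M,g)$ whose atoms are among the points $q_k$
satisfies (A2) and (A3).
\end{lemma}
\begin{proof}
A light cone has measure zero. Hence almost surely no two of the points lie on one
light ray, and (A2) holds.

Fix a countable base of coordinate balls. If (A3) fails, then there are disjoint balls
$B$, $B'$ in this base and a conformal embedding $\Psi:B\to B'$ that maps infinitely
many of the points $q_k$ to such points. Write $\Psi^*g=e^{2\omega}g$. The
transformation law of the Christoffel symbols expresses $\p^2\Psi$ as a smooth function
of $(x,\Psi,\p\Psi,\p\omega)$. As $\dim M\geq3$, the transformation law of the Schouten
tensor does the same for $\p^2\omega$. So $J=(\Psi,\p\Psi,\p\omega)$ solves a system
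$\p J=F(x,J)$, where $F$ is smooth and independent of $\Psi$. Integrating along segments
from the centre $x_0$ of $B$ gives $\Psi(p)=E(p,J(x_0))$. Here $E$ is a smooth map on an
open subset of $B\times\R^d$, independent of $\Psi$, and $d$ depends only on $n$.

Take $m>d$. Then some $2m$-tuple of the points $q_k$, with distinct indices, lies in the
range of the smooth map
\begin{equation*}
(p_1,\dots,p_m,J)\mapsto(p_1,\dots,p_m,E(p_1,J),\dots,E(p_m,J)).
\end{equation*}
This range has measure zero in $M^{2m}$, since $m(1+n)+d<2m(1+n)$. There are countably
many choices of the balls and the indices, and the claim follows.
\end{proof}

The lemma applies to pure jump L\'evy noise $f=\sum a_k\delta_{q_k}$. Here $(q_k,a_k)$
is a Poisson process on $D\times(\R\setminus\{0\})$ with intensity $dV_g\otimes\nu$,
where $\nu$ is an infinite measure and $\int\min(1,|a|)\,d\nu<\infty$. Almost surely $f$
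is locally finite and its atoms are dense in $D$. To obtain independent points, divide
the state space into countably many sets of finite intensity and condition on the
number of points in each.

Condition (A3) also holds for arbitrary positions if the amplitudes can be listed so
that $a_{k+1}/a_k\to0$, as is the case for the weights in \cite{HLO}. Indeed, the map
$\Psi$ then fixes all but finitely many points of a dense set.

\begin{example}\label{ex:torus}
Let $M_1=\R\times\mathbb T^n$ be flat, let $P_1=\Box$, and let $f_1$ be L\'evy noise in
$(0,1)\times\mathbb T^n$. Let the second model be the lift of the first to $\R^{1+n}$,
and let $V=(0,T)\times U$ with $U$ a small ball and $T$ large. The data agree, and only
(A3) for the second model fails. The set $W_1$ is $(0,1)\times\mathbb T^n$, while $W_2$
is convex.
\end{example}

\begin{example}\label{ex:sphere}
Let $M_1=M_2=\R\times S^3$, $P=-\p_t^2+\Delta-1$ and $V=(2,10)\times U$. The eigenvalues
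of $1-\Delta$ are squares of positive integers, so the wave of a point source is
$2\pi$-periodic after the time of emission. Let $f_1$ be L\'evy noise in
$(0,1)\times S^3$. We obtain $f_2$ by moving each atom, independently with probability
$1/2$, back in time by $2\pi$. The data agree, and only (A1) for the second model fails.
The set $W_1$ is connected and $W_2$ is not. A similar example is given in \cite{Lar}.
\end{example}

\section{Wave packets}

We identify functions with distributions by means of $dV_g$, and $P^t$ denotes the
transpose of $P$. Let $G(\cdot,q)$ be the retarded solution of $PG(\cdot,q)=\delta_q$.
For $\psi\in C_c^\infty(M)$ the function $w(q)=\langle G(\cdot,q),\psi\rangle$ is smooth,
is supported in $J^-(\supp\psi)$ and solves $P^tw=\psi$, see \cite[Ch.\ 3]{BGP}. Moreover,
\begin{equation}\label{eq:duality}
\langle u,\psi\rangle=\int_Mw\,df.
\end{equation}

We need the following theorem of Duistermaat and H\"ormander, see
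\cite[Thm.\ 6.5.3 and Sect.\ 6.6]{DH} and \cite[Sect.\ 5.1]{Du}. Away from the diagonal,
$G$ is a classical Lagrangian distribution on $M\times M$ of order $-3/2$ with nowhere
vanishing principal symbol. Its Lagrangian consists of the points $(x,\xi;q,-\eta)$ such
that $(x,\xi)$ and $(q,\eta)$ lie on one null bicharacteristic and $q$ precedes $x$.

Fix an auxiliary Riemannian metric on $V$. For $\ell\in\LL$, let $\xi_\ell$ be the unit
covector at $x(\ell)$ that is $g$-dual to a vector in the direction $\ell$. The positive
multiples of the covectors $\xi_\ell$, $\ell\in\Lambda(q)$, form a conic Lagrangian
manifold $\hat\Lambda(q)\subset T^*V$. Let $(q_0,\ell_0)\in\CC$. By
\cite[Thm.\ 21.2.16]{Ho} there are coordinates $z$ near $x(\ell_0)$ whose dual variables
$\zeta$ are coordinates on $\hat\Lambda(q_0)$ near $\xi_{\ell_0}$. We call such
coordinates {\it adapted}, and we write $(z_\ell,\zeta_\ell)$ for the coordinates of
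$\xi_\ell$.

\begin{lemma}\label{lem:form}
Let $z$ be adapted coordinates. Let $\chi\in C_c^\infty$ have sufficiently small support
and equal one near $x(\ell_0)$. Then for $q$ near $q_0$ and $\zeta$ in a conic
neighbourhood of $\zeta_{\ell_0}$,
\begin{equation}\label{eq:form}
\int e^{-iz\cdot\zeta}\chi(z)G(z,q)\,dz=e^{-iH(\zeta,q)}s(\zeta,q),
\qquad s\sim s_0+s_1+\cdots.
\end{equation}
Here $s$ is a classical symbol, smooth in $q$, the term $s_k$ is homogeneous of degree
$-3/2-k$, and $s_0\ne0$. The function $H$ is real and homogeneous of degree one in
$\zeta$, and $\hat\Lambda(q)=\{(H'_\zeta(\zeta,q),\zeta)\}$ in a fixed conic neighbourhood
of $\xi_{\ell_0}$. The covector $d_qH$ is the null covector at $q$ on the bicharacteristic
through $(H'_\zeta,\zeta)$.
\end{lemma}
\begin{proof}
By (G1), the part of the Lagrangian of $G$ with $(x,\xi)$ near $\xi_{\ell_0}$ and $q$ near
$q_0$ is a single piece, on which $(\zeta,q)$ are coordinates. Let $H$ be the function
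$z\cdot\zeta$ on this piece. The canonical one-form $\zeta\,dz-\eta\,dq$ vanishes there, so
$dH=z\,d\zeta+\eta\,dq$. Hence the phase $z\cdot\zeta-H(\zeta,q)$ parametrizes the piece.
Microlocally, $G$ is an oscillatory integral with this phase and with a classical amplitude
that is elliptic on the critical set. The amplitude has order $-3/2$, since there are $1+n$
phase variables and $2(1+n)$ base variables. Stationary phase now gives (\ref{eq:form}), as
in \cite[Prop.\ 25.1.5]{Ho}, with $q$ as a parameter.
\end{proof}

For $\ell\in\LL$, let $y$ be normal coordinates of the auxiliary metric centred at
$x(\ell)$. For $\lambda\geq1$ we define
\begin{equation*}
\psi_{\ell,\lambda}(y)=\chi_0(y)\,e^{-i\lambda\xi_\ell\cdot y-\lambda|y|^2},\qquad
w_{\ell,\lambda}(q)=\langle G(\cdot,q),\psi_{\ell,\lambda}\rangle,
\end{equation*}
where $\chi_0$ is a cut-off function equal to one near $y=0$. A change of $\chi_0$ changes
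$w_{\ell,\lambda}$ by $O(\lambda^{-\infty})$, locally uniformly in $q$.

\begin{lemma}\label{lem:packet}
Fix $\ell\in\LL$ and let $\lambda\to\infty$. The functions $\lambda^{3/2}w_{\ell,\lambda}$
are uniformly bounded on each compact subset of $M\setminus\{x(\ell)\}$. They are
$O(\lambda^{-\infty})$ on such a set if it does not meet $\gamma(\ell)$. Moreover,
\begin{equation*}
\lambda^{3/2}w_{\ell,\lambda}(q)\to c(q,\ell),\qquad q\in\gamma(\ell),
\end{equation*}
where $c$ is a smooth and nowhere vanishing function on $\CC$.
\end{lemma}
\begin{proof}
Let $z$ be any coordinates near $x(\ell)$. After the substitution
$z=z_\ell+\lambda^{-1/2}y$, the functions
$e^{i\lambda\zeta_\ell\cdot(z-z_\ell)}\psi_{\ell,\lambda}|g|^{1/2}$ converge in the
Schwartz space to a non-zero multiple of $e^{-Ay\cdot y}$. The symmetric matrix $A$ has
positive definite real part and depends smoothly on $\ell$. Their inverse Fourier
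transforms $k_\lambda(\theta)$ therefore converge in the Schwartz space to a non-zero
multiple $k(\theta)$ of $e^{-A^{-1}\theta\cdot\theta/4}$. For a distribution $v$ with
compact support in the coordinate patch, Parseval's formula gives
\begin{equation*}
\langle v,\psi_{\ell,\lambda}\rangle
=\int e^{iz_\ell\cdot\zeta}\,\hat v(\zeta)\,k_\lambda(\theta)\,d\theta,
\qquad\zeta=\lambda\zeta_\ell+\lambda^{1/2}\theta.
\end{equation*}
We take $v=\chi G(\cdot,q)$. Then $\hat v$ is polynomially bounded, locally uniformly in
$q$. So for any $\delta>0$ the region $|\theta|>\delta\lambda^{1/2}$ contributes
$O(\lambda^{-\infty})$.

Let $q_0\notin\gamma(\ell)\cup\{x(\ell)\}$. The wave front set of $G$ contains no point
$(\xi_\ell;q_0,\eta)$. If $\supp\chi$ is small, then $\hat v$ decays rapidly in a cone
around $\zeta_\ell$, uniformly for $q$ near $q_0$. Hence
$w_{\ell,\lambda}=O(\lambda^{-\infty})$ near $q_0$.

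Now let $(q_0,\ell_0)\in\CC$ and use adapted coordinates. For $\ell$ near $\ell_0$ and small
$\delta$, Lemma \ref{lem:form} gives, uniformly for $q$ near $q_0$,
\begin{equation}\label{eq:packet}
w_{\ell,\lambda}(q)=\int_{|\theta|<\delta\lambda^{1/2}}
e^{i(z_\ell\cdot\zeta-H(\zeta,q))}s(\zeta,q)k_\lambda(\theta)\,d\theta
+O(\lambda^{-\infty}).
\end{equation}
This is $O(\lambda^{-3/2})$. If $q\in\gamma(\ell)$, then $H'_\zeta(\zeta_\ell,q)=z_\ell$.
By homogeneity and Taylor's formula, the phase $z_\ell\cdot\zeta-H(\zeta,q)$ then tends to
$-\frac12H''_{\zeta\zeta}(\zeta_\ell,q)\theta\cdot\theta$ for each $\theta$. Dominated
convergence yields the limit
\begin{equation}\label{eq:c}
c(q,\ell)=s_0(\zeta_\ell,q)\kappa(q,\ell),\qquad
\kappa(q,\ell)=\int e^{-\frac i2H''_{\zeta\zeta}(\zeta_\ell,q)\theta\cdot\theta}
k(\theta)\,d\theta.
\end{equation}
The real part of $A^{-1}$ is positive definite. So the Gaussian integral $\kappa$ is
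non-zero and depends smoothly on $(q,\ell)$.
\end{proof}

\section{Separation of the wave fronts}

From now on we consider two models as in Theorem \ref{thm:main}, and we mark their objects
with an index $j=1,2$. In $V$ we have $g_1=g_2$ and $f_1=P_1u_1=P_2u_2=f_2$. The bundle
$\LL$ and the packets $\psi_{\ell,\lambda}$ are common to both models. Each statement below
remains true when the models are interchanged.

A {\it window} is an open set $V_0$, with compact closure in $V$, that is causally convex
in both manifolds. Every point of $V$ lies in arbitrarily small windows. Indeed, take a
neighbourhood in $V$ that is causally convex in $M_1$, and inside it one that is causally
convex in $M_2$. The latter is causally convex in $M_1$ as well. The restriction of $G_j$
to $V_0\times V_0$ is the retarded Green's function of the globally hyperbolic manifold
$V_0$, see \cite[Prop.\ 3.5.1]{BGP}. Thus $G_1=G_2$ on $V_0\times V_0$. With a window we
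associate the compact sets
\begin{equation*}
K_j=\big(\supp f_j\cap J^-(\bar V_0)\big)\setminus V_0\subset M_j.
\end{equation*}

\begin{lemma}\label{lem:ray}
If $V_0$ is a window and $x(\ell)\in V_0$, then
\begin{equation*}
\int_{\gamma_1(\ell)\cap K_1}c_1(q,\ell)\,df_1(q)
=\int_{\gamma_2(\ell)\cap K_2}c_2(q,\ell)\,df_2(q).
\end{equation*}
\end{lemma}
\begin{proof}
Take $\psi_{\ell,\lambda}$ supported in $V_0$ and apply (\ref{eq:duality}) in both models.
The left-hand sides agree, and so do the integrals over $V_0$. Hence
$\int_{K_1}w^1_{\ell,\lambda}\,df_1=\int_{K_2}w^2_{\ell,\lambda}\,df_2$. Multiply by
$\lambda^{3/2}$ and use Lemma \ref{lem:packet} and dominated convergence.
\end{proof}

\begin{theorem}\label{thm:separation}
Let $q\in\A_1$ and $\ell\in\Lambda_1(q)$. There is a unique atom $p=\pi(q,\ell)\in\A_2$
such that $\Lambda_2(p)$ and $\Lambda_1(q)$ coincide near $\ell$. It depends only on the
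component of $\Lambda_1(q)$ that contains $\ell$, and
\begin{equation}\label{eq:amplitude}
c_1(q,\ell)a_1(q)=c_2(p,\ell)a_2(p).
\end{equation}
If a window $V_0$ contains $x(\ell)$ but not $q$, then $p\in K_2$.
\end{theorem}
\begin{proof}
Uniqueness follows from (A2) and (G2). Once existence is known, uniqueness implies that
$\pi(q,\cdot)$ is locally constant.

Let $V_0$ be a window that contains $x(\ell)$ but not $q$. Let $L$ be a connected open
neighbourhood of $\ell$ in $\Lambda_1(q)$ whose closure is compact and lies over $V_0$. By
(G1), the set $L\cap\Lambda_j(p)$ is closed in $L$ for every $p\in K_j$. We remove three
meagre subsets from $L$.

The first consists of those $\ell'$ for which, in one of the models,
$\gamma_j(\ell')\cap K_j$ has positive measure with respect to the total variation of the
diffuse part of $f_j$. Two distinct inextendible light rays meet in at most countably many
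points. Hence only countably many of them have positive measure. The directions tangent to
these rays form countably many curves, and these are meagre in $L$ since $\dim L=n\ge2$.

The second is the union of the sets $L\cap\Lambda_1(p)$ over the atoms $p\in K_1$, $p\ne q$.
These have empty interior in $L$ by (A2) and (G2).

The third is the union of the boundaries in $L$ of the sets $L\cap\Lambda_2(p)$ over the
atoms $p\in K_2$.

By Baire's theorem the remaining set $L'$ is dense in $L$. For an atom $p\in K_2$, let $F_p$
be the closure in $L$ of the interior of $L\cap\Lambda_2(p)$. By continuity, $L$ and
$\Lambda_2(p)$ have the same tangent space at every point of $F_p$. The sets $F_p$ are
therefore pairwise disjoint, again by (A2) and (G2).

Let $\ell'\in L'$. The left-hand side in Lemma \ref{lem:ray} equals
$c_1(q,\ell')a_1(q)\ne0$. So $\gamma_2(\ell')$ contains an atom $p\in K_2$. For each such
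atom, $\ell'$ is an interior point of $L\cap\Lambda_2(p)$, and hence $\ell'\in F_p$. Thus
there is exactly one such atom, and (\ref{eq:amplitude}) holds at $\ell'$. By continuity,
(\ref{eq:amplitude}) holds on the whole of each $F_p$.

The function $|c_1(q,\cdot)|$ has a positive lower bound on $L$, and $|c_2|$ is bounded on
the compact set $\CC_2\cap(K_2\times\bar L)$. So (\ref{eq:amplitude}) gives a positive lower
bound for $|a_2(p)|$ over all $p$ with $F_p\ne\emptyset$. As
$\sum_{p\in K_2}|a_2(p)|<\infty$, only finitely many $F_p$ are non-empty. Their union is
closed and contains $L'$, so it equals $L$. Since $L$ is connected, $L=F_p$ for one atom $p$.
Then $L\subset\Lambda_2(p)$, and both are embedded submanifolds of dimension $n$.
\end{proof}

\section{Determination of the conformal structure}

Let $Z_j$ be the set of visible points of $\bar D_j$. It is open in $\bar D_j$, and
$Z_1\cap V=Z_2\cap V$.

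A {\it pencil} in $M_1$ is a smooth map $\Gamma:O\times B\to\LL$, where $O\subset M_1$ is
open and $B\subset\R^n$ is a ball centred at $0$, with two properties. First,
$(q,b)\mapsto(q,\Gamma(q,b))$ is a diffeomorphism onto an open, relatively compact subset of
$\CC_1$. Second, there is a window $V_0$ such that $q\notin V_0$ and $x(\ell)\in V_0$ for all
$(q,\ell)$ in the closure of this subset. By (G1), for each $(q,\ell)\in\CC_1$ there is a
pencil with $\Gamma(q,0)=\ell$.

By Theorem \ref{thm:separation}, a pencil defines a map
\begin{equation*}
\pi_\Gamma:\A_1\cap O\to\A_2\cap K_2,\qquad\pi_\Gamma(p)=\pi(p,\Gamma(p,b)),
\end{equation*}
which does not depend on $b\in B$. By (\ref{eq:amplitude}) and compactness, there is $C>0$
such that
\begin{equation}\label{eq:ratio}
C^{-1}\le|a_2(\pi_\Gamma(p))/a_1(p)|\le C,\qquad p\in\A_1\cap O.
\end{equation}

As in \cite{KLU}, the conformal class will be read off from an open set of null directions.

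\begin{lemma}\label{lem:conformal}
Let $\Gamma$ be a pencil and let $O'\subset O$ be open. Let $\Psi:O'\to M_2$ be continuous
with $\Psi(q)\in\gamma_2(\Gamma(q,b))$ for all $q\in O'$ and $b\in B$. Then $\Psi$ is a
conformal local diffeomorphism that preserves the time orientation.
\end{lemma}
\begin{proof}
Fix $q_0\in O'$. As $n\ge2$, we can choose $b_1,b_2$ so that the rays
$\gamma_2(\Gamma(q_0,b_i))$ have different directions at $\Psi(q_0)$. Let $t$ be a smooth
time function on $M_2$ with timelike gradient \cite{BS}. Let $\alpha_i(q,t)$ be the ray
$\gamma_2(\Gamma(q,b_i))$ parametrized by $t$. The continuous function $\tau=t\circ\Psi$
satisfies $\alpha_1(q,\tau(q))=\alpha_2(q,\tau(q))$. In coordinates, some component of
$\alpha_1-\alpha_2$ has non-zero $t$-derivative at $(q_0,\tau(q_0))$. By the implicit
function theorem, $\tau$ is smooth near $q_0$, and so is $\Psi(q)=\alpha_1(q,\tau(q))$.

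Fix $b$, and put $\ell=\Gamma(q_0,b)$ and $e(q)=x(\Gamma(q,b))$. Transport $\xi_\ell$ along
the bicharacteristics of the two models, to covectors $\eta_1$ at $q_0$ and $\eta_2$ at
$\Psi(q_0)$. For a variation $\sigma_r(s)$ through null geodesics,
$g(\p_s\sigma,\p_r\sigma)$ does not depend on $s$. We apply this to the rays from $q$ to
$e(q)$ in $M_1$ and from $\Psi(q)$ to $e(q)$ in $M_2$. It gives
\begin{equation*}
\eta_1=de^*\xi_\ell=d\Psi^*\eta_2.
\end{equation*}
As $b$ varies, the positive multiples of $\eta_1$ fill an open part of the null cone in
$T^*_{q_0}M_1$. This part spans the cotangent space, so $d\Psi$ is invertible. The dual
quadratic form of $\Psi^*g_2$ vanishes on this part. Since $n\ge2$, it vanishes on the whole
cone by analyticity, and so it is a multiple of the dual form of $g_1$. The factor is positive
because both forms have signature $(1,n)$. Finally, $\eta_1$ and $\eta_2$ are both dual to
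future directed vectors.
\end{proof}

We do not yet know that $\pi_\Gamma$ is continuous. The next lemma is a substitute. A set is
{\it somewhere dense} if its closure has interior points. If a finite union is somewhere
dense, then so is one of its members.

\begin{lemma}\label{lem:branch}
Let $\Gamma$ be a pencil and let $S\subset\A_1\cap O$ be somewhere dense. Then there are a
non-empty open set $O'\subset O\cap D_1$, a set $S'\subset S\cap O'$ that is dense in $O'$,
and a conformal diffeomorphism $\Psi$ from $O'$ onto an open subset of $D_2$, such that
$\pi_\Gamma=\Psi$ on $S'$.
\end{lemma}
\begin{proof}
Write $K_2$ as a finite union of compact sets, each contained in a small set. For one of them,
say $K$, the set $S\cap\pi_\Gamma^{-1}(K)$ is somewhere dense. Its intersection $S'$ with some
non-empty open set $O'\subset O\cap D_1$ is then dense in $O'$. By (G1), the set
\begin{equation*}
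\{(q,p)\in O'\times K;\ p\in\gamma_2(\Gamma(q,b))\text{ for all }b\in B\}
\end{equation*}
is closed in $O'\times K$. It contains the graph of $\pi_\Gamma|_{S'}$, so it projects onto
$O'$. By (G3) it contains at most one point over each $q$. Hence it is the graph of a
continuous map $\Psi$. We apply Lemma \ref{lem:conformal} and shrink $O'$ so that $\Psi$ is
injective. Atoms are dense in the open set $\Psi(O')$, so this set lies in $D_2$.
\end{proof}

\begin{lemma}\label{lem:agree}
For two pencils $\Gamma$ and $\tilde\Gamma$, the atoms at which $\pi_\Gamma$ and
$\pi_{\tilde\Gamma}$ are both defined and differ form a nowhere dense set.
\end{lemma}
\begin{proof}
Suppose not, and apply Lemma \ref{lem:branch} twice. We obtain conformal diffeomorphisms
$\Psi$ and $\tilde\Psi$ from an open set $O'$ onto open subsets of $D_2$, and a dense set
$S'\subset O'$ of atoms on which $\Psi=\pi_\Gamma\ne\pi_{\tilde\Gamma}=\tilde\Psi$. The map
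$\tilde\Psi\circ\Psi^{-1}$ is not the identity. By (\ref{eq:ratio}) it satisfies the bounds in
(A3) on $\Psi(S')$. This contradicts (A3) for the second model.
\end{proof}

\begin{theorem}\label{thm:conformal}
There are a homeomorphism $\Phi:Z_1\to Z_2$ and a continuous function
$\rho:Z_1\to\C\setminus\{0\}$ such that for all $q\in Z_1$,
\begin{align}
\Lambda_1(q)&=\Lambda_2(\Phi(q)),\label{eq:views}\\
c_1(q,\ell)&=\rho(q)\,c_2(\Phi(q),\ell),\quad\ell\in\Lambda_1(q),\label{eq:weights}\\
a_2(\Phi(q))&=\rho(q)\,a_1(q).\label{eq:atoms}
\end{align}
On $Z_1\cap V$ we have $\Phi={\rm Id}$ and $\rho=1$. The map $\Phi$ restricts to a conformal
diffeomorphism $W_1\to W_2$ that preserves the time orientation, and $\rho$ is smooth on $W_1$.
\end{theorem}
\begin{proof}
{\it Step 1. The map $q\mapsto\Lambda_j(q)$ is injective on $Z_j$.}
Suppose that $\Lambda_j(p)=\Lambda_j(q)$ and $p\ne q$. The two points lie on a common ray, and
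we may assume that $q$ is the earlier one. By (G2), every light ray segment from $q$ to $V$
then contains $p$ in its interior as a focus of $q$. This contradicts (A1).

{\it Step 2. Linked points.}
Let $q\in Z_1$, and let $\Gamma$ be a pencil with $q\in O$. We say that $q$ is {\it linked} to
$q'\in M_2$ if the set
\begin{equation*}
S(U,U')=\{p\in\A_1\cap O\cap U;\ \pi_\Gamma(p)\in U'\}
\end{equation*}
is somewhere dense for all neighbourhoods $U$ of $q$ and $U'$ of $q'$. By Lemma
\ref{lem:agree}, this does not depend on the pencil. Such a point $q'$ lies in
$K_2\cap\bar D_2$.

Every $q\in Z_1$ is linked to some point. Otherwise $K_2$ is covered by finitely many sets
$U_i'$ with $S(U_i,U_i')$ nowhere dense. Then the atoms in $O\cap\bigcap_iU_i$ form a nowhere
dense set, which contradicts $q\in\bar D_1$.

Let $q$ be linked to $q'$, and let $\ell\in\Lambda_1(q)$. Choose the pencil so that
$\Gamma(q,0)=\ell$. There are atoms $p_k\to q$ with $\pi_\Gamma(p_k)\to q'$, and
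$\pi_\Gamma(p_k)\in\gamma_2(\Gamma(p_k,0))\cap K_2$. By (G1), $q'\in\gamma_2(\ell)$. Thus
$\Lambda_1(q)\subset\Lambda_2(q')$, and in particular $q'\in Z_2$.

We claim that $q'$ is also linked to $q$, with the models interchanged. Let $\Gamma'$ be a
pencil in $M_2$ with $\Gamma'(q',0)=\ell$. Let $U$ and $U'$ be sufficiently small, let
$p\in S(U,U')$, and put $p'=\pi_\Gamma(p)$. The point $(p',\Gamma(p,0))\in\CC_2$ is close to
$(q',\ell)$, so $\Gamma(p,0)=\Gamma'(p',b)$ for some $b$. The uniqueness in Theorem
\ref{thm:separation} gives $\pi_{\Gamma'}(p')=p\in U$. The set $\pi_\Gamma(S(U,U'))$ is
somewhere dense by Lemma \ref{lem:branch}, and the claim follows. Consequently, linked points
satisfy $\Lambda_1(q)=\Lambda_2(q')$.

{\it Step 3. The map $\Phi$.}
By Steps 1 and 2, the linked pairs form the graph of a bijection $\Phi:Z_1\to Z_2$ that
satisfies (\ref{eq:views}). Let $q_k\to q$ in $Z_1$. One pencil serves for $q$ and for all
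$q_k$ with $k$ large, so these $\Phi(q_k)$ lie in a compact set $K_2$. It is immediate from the
definition that $q$ is linked to each of their limit points. Hence $\Phi$ is continuous, and by
symmetry so is $\Phi^{-1}$.

By Lemma \ref{lem:conformal}, $\Phi$ is a conformal local diffeomorphism on $W_1$ that preserves
the time orientation. The set $\Phi(W_1)\subset Z_2$ is then open in $M_2$, so it lies in $W_2$.
By symmetry it equals $W_2$.

If $q\in Z_1\cap V$, take a pencil whose ray segments stay in $V$. Since $f_1=f_2$ in $V$, the
map $\pi_\Gamma$ is the identity. Thus $\Phi(q)=q$.

{\it Step 4. The function $\rho$.}
For any pencil, the atoms $p\in O$ with $\pi_\Gamma(p)\ne\Phi(p)$ form a nowhere dense set.
Otherwise we apply Lemma \ref{lem:branch} to this set. Each $q\in O'$ is then linked to
$\Psi(q)$. So $\Phi=\Psi=\pi_\Gamma$ on $S'$, a contradiction.

Let $q\in Z_1$ and $\ell,\tilde\ell\in\Lambda_1(q)$. Take pencils with $\Gamma(q,0)=\ell$ and
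$\tilde\Gamma(q,0)=\tilde\ell$. By the above, there are atoms $p_k\to q$ with
$\pi_\Gamma(p_k)=\pi_{\tilde\Gamma}(p_k)=\Phi(p_k)$. Now (\ref{eq:amplitude}) gives
\begin{equation*}
\frac{c_1(q,\ell)}{c_2(\Phi(q),\ell)}
=\lim_{k\to\infty}\frac{a_2(\Phi(p_k))}{a_1(p_k)}
=\frac{c_1(q,\tilde\ell)}{c_2(\Phi(q),\tilde\ell)}.
\end{equation*}
We define $\rho(q)$ to be this number. Then (\ref{eq:weights}) holds, and $\rho=1$ on
$Z_1\cap V$. Substituting $\ell=\Gamma(q,0)$ shows that $\rho$ is continuous on $Z_1$ and smooth
on $W_1$.

{\it Step 5. All atoms correspond.}
Call $q\in Z_1$ bad if (\ref{eq:atoms}) fails. Let $q$ be bad, and let $\ell\in\Lambda_1(q)$ be
the final direction of a segment given by (A1). At least one of $q$ and $\Phi(q)$ is an atom.

Suppose that $q$ is an atom, and put $r=\Phi^{-1}(\pi(q,\ell))$. By (\ref{eq:views}),
$\Lambda_1(r)$ and $\Lambda_1(q)$ coincide near $\ell$. We have $r\ne q$, since otherwise
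(\ref{eq:amplitude}) and (\ref{eq:weights}) would give (\ref{eq:atoms}). By (A2), $r$ is not an
atom. As $\Phi(r)$ is an atom, $r$ is bad.

Suppose that $q$ is not an atom. Theorem \ref{thm:separation}, applied to the atom $\Phi(q)$,
gives $r\in\A_1$ such that $\Lambda_1(r)$ and $\Lambda_2(\Phi(q))=\Lambda_1(q)$ coincide near
$\ell$. Then $r\ne q$, and $\Phi(r)$ is not an atom by (A2) for the second model. So $r$ is bad.

In both cases $r\in\bar D_1\cap\gamma_1(\ell)$. By (G2) and the choice of $\ell$, the point $r$
precedes $q$, and $q$ is a focus of $r$. Iterating, we get a sequence $q=q_0,q_1,\dots$ in the
compact set $\bar D_1\cap J^-(q)$, in which $q_k$ is a focus of $q_{k+1}$. A small neighbourhood
of an accumulation point contains two terms of the sequence. By causal convexity it contains two
consecutive terms. This contradicts (G3), so there are no bad points.
\end{proof}

\section{Determination of the wave operator}

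Define $\Omega$ on $W_1$ by $\Phi^*g_2=\Omega g_1$. The operator
\begin{equation*}
T=\Omega\,\rho\,(\Phi^*P_2^t)\,\rho^{-1}
\end{equation*}
has the same principal part as $P_1^t$. Thus $T-P_1^t=Y+r$ on $W_1$, where $Y$ is a complex vector
field and $r$ is a function.

\begin{theorem}\label{thm:operator}
We have $Y=0$. If the diffuse parts of $f_1$ and $f_2$ have smooth densities, then also $r=0$.
\end{theorem}
\begin{proof}
Let $q_0\in Z_1$ and $\ell_0\in\Lambda_1(q_0)$. By (\ref{eq:views}), the same coordinates are
adapted to $(q_0,\ell_0)$ and to $(\Phi(q_0),\ell_0)$. We apply Lemma \ref{lem:form} to both
models with the same $\chi$. The phase is determined by the Lagrangian, because
$H=\zeta\cdot H'_\zeta$. Hence (\ref{eq:views}) gives $H_1(\zeta,q)=H_2(\zeta,\Phi(q))$ for
$q\in Z_1$ near $q_0$ and $\zeta$ in a fixed cone around $\zeta_{\ell_0}$. We denote this function
by $H$ and put
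\begin{equation*}
s(\zeta,q)=s^{(1)}(\zeta,q),\qquad\tilde s(\zeta,q)=\rho(q)s^{(2)}(\zeta,\Phi(q)).
\end{equation*}
The factor $\kappa$ in (\ref{eq:c}) is then the same in both models. Each $\zeta$ in the cone is a
positive multiple of $\zeta_\ell$ for some $\ell\in\Lambda_1(q)$ near $\ell_0$. So
(\ref{eq:weights}) implies
\begin{equation}\label{eq:principal}
s_0(\zeta,q)=\tilde s_0(\zeta,q)
\end{equation}
for all these $q$ and $\zeta$.

Let now $q_0\in W_1$, and take $\supp\chi$ away from $q_0$ and $\Phi(q_0)$. The left-hand side of
(\ref{eq:form}) is annihilated by $P^t$ in the variable $q\notin\supp\chi$. Therefore
$P_1^t(e^{-iH}s)=0$ and $T(e^{-iH}\tilde s)=0$ near $q_0$, and
\begin{equation}\label{eq:transport}
-i(YH)s+Ys+rs=e^{iH}T\big(e^{-iH}(s-\tilde s)\big).
\end{equation}
Since $d_qH$ is null, the operator $e^{iH}Te^{-iH}$ raises the order of a symbol by at most one.
By (\ref{eq:principal}), the right-hand side of (\ref{eq:transport}) has order $-3/2$. The term of
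order $-1/2$ on the left is $-i(YH)s_0$, so $YH=0$. The covectors $d_qH$ span the cotangent space
as $\zeta$ varies. Hence $Y=0$.

Suppose that the diffuse parts are smooth. Fix a window $V_0$ and $\ell\in\LL$ with
$x(\ell)\in V_0$. The map $\Phi$ takes $Z_1\setminus V_0$ onto $Z_2\setminus V_0$. On
$Z_1\setminus V_0$ we define
\begin{equation*}
R_\lambda(q)=\lambda^{5/2}\big(w^1_{\ell,\lambda}(q)-\rho(q)w^2_{\ell,\lambda}(\Phi(q))\big).
\end{equation*}
If $p\notin\gamma_1(\ell)$, then $\Phi(p)\notin\gamma_2(\ell)$, and
$R_\lambda=O(\lambda^{-\infty})$ near $p$ by Lemma \ref{lem:packet}. If $p\in\gamma_1(\ell)$, we
apply the first paragraph of the proof at $(p,\ell)$ and subtract the two formulas
(\ref{eq:packet}). The phases agree, and $s-\tilde s=O(|\zeta|^{-5/2})$ uniformly near $p$ by
(\ref{eq:principal}). It follows that $R_\lambda$ is uniformly bounded near $p$, and that
\begin{equation}\label{eq:second}
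R_\lambda(p)\to(s_1-\tilde s_1)(\zeta_\ell,p)\,\kappa(p,\ell).
\end{equation}

Let $E_1$ be a compact neighbourhood, in $Z_1\setminus V_0$, of the compact set
$(\bar D_1\cap\gamma_1(\ell))\setminus V_0$. Then $E_2=\Phi(E_1)$ is a neighbourhood of the
corresponding set in $Z_2\setminus V_0$. We compare the two formulas (\ref{eq:duality}) for
$\psi_{\ell,\lambda}$ supported in $V_0$. The diffuse parts produce smooth waves, which contribute
$O(\lambda^{-\infty})$. The contributions of the atoms in $V_0$ agree. The atoms in
$K_j\setminus E_j$ lie in a compact set that does not meet $\gamma_j(\ell)\cup\{x(\ell)\}$, so they
contribute $O(\lambda^{-\infty})$. By (\ref{eq:atoms}), what remains is
\begin{equation}\label{eq:sum}
\sum_{q\in\A_1\cap E_1}a_1(q)R_\lambda(q)\to0.
\end{equation}
The functions $R_\lambda$ are uniformly bounded on $E_1$, so we may take the limit term by term.

We return to $q_0\in W_1$ and $\ell_0$, and choose $V_0\ni x(\ell_0)$ with $q_0\notin\bar V_0$. Let
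$p$ be an atom near $q_0$. As in the proof of Theorem \ref{thm:separation}, for a dense set of
$\ell\in\Lambda_1(p)$ near $\ell_0$, the point $p$ is the only atom on $\gamma_1(\ell)\cap K_1$. For
such $\ell$, (\ref{eq:second}) and (\ref{eq:sum}) give
$s_1(\zeta_\ell,p)=\tilde s_1(\zeta_\ell,p)$. By density and continuity, $s_1=\tilde s_1$ for all $q$
near $q_0$ and all $\zeta$ in a cone around $\zeta_{\ell_0}$. The right-hand side of
(\ref{eq:transport}) now has order $-5/2$, while the left-hand side is $rs$. Since $s_0\ne0$, we
conclude that $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\beta=\rho\,\Omega^{(1-n)/2}$. Theorem \ref{thm:conformal} gives (i), (ii) and the claims on
$W_1\cap V$. Since $\Phi^*dV_{g_2}=\Omega^{(1+n)/2}dV_{g_1}$, the transpose of $T$ with respect to
$dV_{g_1}$ is
\begin{equation*}
\rho^{-1}\Omega^{(1+n)/2}(\Phi^*P_2)\,\Omega^{(1-n)/2}\rho=\Omega\beta^{-1}(\Phi^*P_2)\beta.
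\end{equation*}
Thus (iii) follows from Theorem \ref{thm:operator}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In case (i), Lemma \ref{lem:first} shows that all points of $\bar D_j$ are visible and that (A1) holds.

In case (ii) there are no foci. This is clear if there are no null conjugate points. In the analytic
case, the light rays through a point form a compact connected analytic submanifold of the manifold of
light rays. If $p$ were a focus of $q$, then every light ray through $q$ would therefore pass through
$p$. By a result of Low, this is impossible when the Cauchy surface is non-compact, see
\cite[Prop.\ 11.4]{CR}.

In case (iii), let $q=(t,y)\in\bar D_j$ be visible. Choose $(t',z)\in V\cap J^+(q)$ with $z\ne y$. Lemma
\ref{lem:first} applies to the segment $[\epsilon,t']\times\{z\}$ for small $\epsilon>0$, so (A1) holds.
The set
\begin{equation*}
W_j=\{(t,y);\ t_0<t<t_1,\ t+{\rm dist}_{h_j}(y,U)<T\}
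\end{equation*}
contains a slab $(t_0,t_0+\epsilon)\times N_j$, is connected and meets $V$. The conformal Killing fields
$\Phi_*\p_t$ and $\p_t$ agree on $W_2\cap V$. In dimension at least three, such a field on a connected
manifold is determined by its 2-jet at one point. So they agree on $W_2$. Both have length one, for
$g_1$ and $g_2$ respectively, and hence $\Omega=1$ and $\Phi^*dt=dt$. As $\Phi={\rm Id}$ on $W_1\cap V$, we
get $t\circ\Phi=t$. The restriction of $\Phi$ to a time slice in the slab is an isometry from
$(N_1,h_1)$ onto $(N_2,h_2)$.
\end{proof}

\end{document}
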